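\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Main Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Space curves through arbitrary points]{Interpolation for Brill--Noether space curves\\ through arbitrary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brill--Noether space curve of degree $d\geq 7$ can be passed through $2d$ general points. We show that all but $o(d)$ of these points may be prescribed arbitrarily, subject only to bounds on how many lie on a plane, a line, or a twisted cubic.
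\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an incidence problem for space curves in which the points are not assumed to be general.

\begin{question}
Let $P$ be any finite subset of $\pp^3$ over $\cc$. For which $d$ and $g$ does $P$ lie on a smooth Brill--Noether curve of degree $d$ and genus $g$?
\end{question}

When $\rho(d,g)=4d-3g-12$ is nonnegative, exactly one component of the Hilbert scheme of smooth nondegenerate space curves of degree $d$ and genus $g$ dominates $M_g$. Its members are the \defi{Brill--Noether curves}. This component has dimension $4d$ and a point imposes two conditions, so one hopes to prescribe $2d$ points. Vogt \cite{vogt} proved that this can be done for general points unless $(d,g)$ is $(5,2)$ or $(6,4)$. That theorem does not apply to a given set $P$, since the curve may break up as the points specialize to $P$. Our main result is that only a vanishing proportion of the points need be general.

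\begin{thm}\label{main}
For every $\epsilon>0$ there is a $d_0$ with the following property. Let $d\geq d_0$ and $g\geq 0$ satisfy $\rho(d,g)\geq0$, and let $P\subset\pp^3$ be any finite set such that
\begin{enumerate}[\upshape(1)]
\item $P$ has at most $2d-\epsilon d$ points;
\item every plane contains at most $d-\epsilon d$ points of $P$;
\item every line contains at most $2d-g-\epsilon d$ points of $P$;
\item every twisted cubic contains at most $3d-g-\epsilon d$ points of $P$.
\end{enumerate}
Then a smooth Brill--Noether curve of degree $d$ and genus $g$ passes through $P$ and through $2d-\#P$ further general points.
\end{thm}

If $g\leq d$, then (3) and (4) follow from (1) and (2). In that range the theorem applies, for instance, to every set of at most $(2-\epsilon)d$ points with no four coplanar. If moreover no seven lie on a twisted cubic, it applies for all $g$ with $\rho(d,g)\geq0$. All four bounds are asymptotically sharp in the sense of Proposition \ref{mainprop}(b) below.

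For general points, Vogt's theorem completed work of Perrin \cite{perrin}, Atanasov \cite{nasko} and Larson \cite{larson}. The problem in $\pp^r$ was solved by Atanasov, Larson and Yang \cite{aly} for nonspecial curves, and by Larson and Vogt \cite{lv} for all Brill--Noether curves. The closest results that we know for special configurations concern points that are general subject to one constraint: Larson \cite{larson} treats $2d$ general points of a quadric, and Cela and Lian \cite{cl} treat rational curves through general points with one multisecant linear space. Theorem \ref{main} puts no generality hypothesis on $P$, and $d_0$ is independent of both $P$ and $g$.

We will deduce the theorem from a statement about vector bundles. Write $T$ and $\Omega$ for the tangent and cotangent bundles of $\pp^3$. Call a bundle on a curve \defi{acyclic} if $h^0=h^1=0$.

\begin{defin}
A smooth connected nondegenerate curve $C\subset \pp^3$ \defi{interpolates} a finite set $P\subset C$ if $H^1(T|_C)=0$ and $N_C(-P-D)$ is acyclic for some effective divisor $D$.
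\end{defin}

\begin{prop}\label{mainprop}
\begin{enumerate}[\upshape(a)]
\item For every $\epsilon>0$ there is a $d_0$ such that, under the hypotheses of Theorem \ref{main}, some curve of degree $d$ and genus $g$ interpolates $P$.
\item Conversely, if a curve of degree $d\geq4$ and genus $g$ interpolates $P$, then {\upshape(1)--(4)} hold with $\epsilon=0$.
\end{enumerate}
\end{prop}

Part (a) implies Theorem \ref{main}. Indeed, since $H^1(T|_C)=0$, the embedding deforms along with the abstract curve, so $C$ is a Brill--Noether curve. Since $\chi(N_C)=4d$, the divisor $D$ has degree $2d-\#P$, and by semicontinuity we may take it general. The vanishing of $H^1(N_C(-P-D))$ then lets us move the points of $D$ to general position in $\pp^3$ while $P$ stays fixed.

\begin{proof}[Proof of Proposition \ref{mainprop}(b)]
Condition (1) says that $\deg D\geq0$, and (2) is B\'ezout's theorem. A line is the zero locus of a form $x_0dx_1-x_1dx_0\in H^0(\Omega(2))$. A twisted cubic is cut out by three quadrics with a relation $x_0Q_0+x_1Q_1+x_2Q_2=0$, so it is the zero locus of $\sum Q_idx_i\in H^0(\Omega(3))$. If $Y$ is one of these curves, the form gives a nonzero map $T|_C\to \O_C(k)(-P\cap Y)$, with $k=2$ or $3$ respectively. Since $T|_C$ is nonspecial and globally generated, the target is nonspecial and has a nonzero section. Its degree is therefore at least $g$.
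\end{proof}

The proof of (a) uses the case of general points in the following form.

\begin{thm}[{\cite[Proposition 1.3]{vogt}}]\label{general}
Let $A$ be a general Brill--Noether space curve of degree $a$ and genus $\alpha$, with $(a,\alpha)\neq(5,2),(6,4)$. Then $N_A(-D)$ is acyclic for a general effective divisor $D$ of degree $2a$.
\end{thm}

After preliminaries in Section \ref{sec:red}, the argument has three parts. In Section \ref{sec:rat} we construct rational curves through general points of given subvarieties of $\pp^3$, by absorbing lines that each carry two of the points. The Grauert--M\"ulich method shows that only lines and twisted cubics constrain the restricted tangent bundles of these curves. In Section \ref{sec:genus} we glue such curves in pairs, repeatedly, to reach the whole Brill--Noether range. In Section \ref{sec:arb} a compactness argument cuts almost all of $P$ into subsets of bounded size which behave like general points of subvarieties.

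\begin{rem}
One would like to replace $\epsilon d$ by a constant in Proposition \ref{mainprop}(a), but that statement is false. Let $P$ consist of $2d-k$ points of a twisted cubic $Y$, and let $g\leq d/2$, so that (2)--(4) hold with room to spare. Suppose that $C$ interpolates $P$. The smooth map $(Q_0:Q_1:Q_2)\colon \pp^3\smallsetminus Y\to\pp^2$ sends $C$ to a reduced curve $F=0$ of degree $s\leq k$. The differential of $F(Q_0,Q_1,Q_2)$ is a nonzero map from $N_C(-P)$ to the line bundle $\O_C(2s)(-sP)$ of degree $sk$. This line bundle is then nonspecial, so $k^2\geq g-1$.

Thus the best error term that is uniform in $g$ lies between a multiple of $\sqrt d$ and $o(d)$. We do not determine its order, and our proof gives no explicit value of $d_0$.
\end{rem}

\section{Reducible Curves}\label{sec:red}

Let $C\subset\pp^3$ be a nodal curve and $Z$ an effective divisor on its smooth locus. If $H^1(N_C(-Z))=0$, then the deformations of $C$ containing $Z$ form a smooth family with tangent space $H^0(N_C(-Z))$, and the map from pairs $(C,Z)$ to subschemes $Z\subset \pp^3$ is smooth. So the points of $Z$ can be moved freely, as can the tangent directions at its double points.

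We call $(C,Z)$ \defi{free} if in addition $N_C(-Z)$ is globally generated. Suppose that this holds, with $C$ smooth and $Z$ reduced. Then the universal curve maps smoothly to $\pp^3$ away from $Z$. Hence a general deformation of $C$ through $Z$ meets a given subvariety of dimension at most one only at points of $Z$. Its tangent direction at any one point of $Z$ is general.

Let $F$ be a bundle of rank two on a smooth connected curve. Given a point $x$ and a line $\ell\subset F|_x$, write $F[x]$ for the sheaf of sections with at most a simple pole at $x$ in the direction $\ell$. If $x$ and $\ell$ are general, then
\begin{equation}\label{mod}
h^0(F[x](-x))=\max(h^0(F)-1,0),\qquad h^1(F[x])=\max(h^1(F)-1,0).
\end{equation}
Indeed, the sections of $F[x](-x)$ are the sections of $F$ with value in $\ell$, and the second formula follows from the first by Serre duality.

Let $C=C_1\cup C_2$ be a nodal union of smooth, possibly disconnected, curves meeting along $\Gamma$. By Hartshorne and Hirschowitz \cite[Corollary 3.2]{hh}, we have $N_C|_{C_i}=N_{C_i}[\Gamma]$, where the direction at each node is that of the other branch. A section smooths a node to first order exactly when it has a pole there. For any bundle $E$ on $C$ there is an exact sequence
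\begin{equation}\label{res}
0\to E|_{C_2}(-\Gamma)\to E\to E|_{C_1}\to0.
\end{equation}
The next lemma is a standard smoothing argument; compare \cite{hh,sernesi}.

\begin{lem}\label{smooth}
Let $P_i\subset C_i\smallsetminus\Gamma$ be finite sets with $H^1(N_{C_1}(-P_1))=H^1(N_{C_2}(-P_2-\Gamma))=0$. Then $H^1(N_C(-P_1-P_2))=0$, and a general deformation of $C$ through $P_1\cup P_2$ is smooth.
\end{lem}
\begin{proof}
The vanishing follows from \eqref{res}. By the first hypothesis, $N_{C_1}[\Gamma](-P_1)$ has a section with a pole at every node. By the second, it extends to a section of $N_C(-P_1-P_2)$.
\end{proof}

\section{Curves of Genus 0}\label{sec:rat}

A smooth rational curve $C\subset \pp^3$ of degree $e$ is \defi{balanced} if $N_C\simeq\O_{\pp^1}(2e-1)^{\oplus2}$. It is \defi{nearly balanced} if it is balanced or $N_C\simeq\O_{\pp^1}(2e-2)\oplus\O_{\pp^1}(2e)$. For $D$ of degree $2e$, these conditions say that $h^0(N_C(-D))$ is zero, respectively at most one. We also write
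\[\Omega(1)|_C\simeq\O_{\pp^1}(-a_1)\oplus\O_{\pp^1}(-a_2)\oplus\O_{\pp^1}(-a_3),\qquad a_1\leq a_2\leq a_3,\quad a_1+a_2+a_3=e.\]
The summands of $T|_C$ then have degrees $e+a_i$.

Fix $\eta\in[0,1/3]$, and let $V_1,\dots,V_r\subset\pp^3$ be distinct irreducible subvarieties of positive dimension. Call weights $w_i\geq0$ \defi{admissible} if
\begin{itemize}
\item $\sum w_i\leq2$, and $\sum_{V_i\subset\Pi}w_i\leq1$ for every plane $\Pi$;
\item $w_i\leq1-\eta$ when $V_i$ is a line, and $w_i\leq2-\eta$ when $V_i$ is a twisted cubic.
\end{itemize}
This section proves the following.

\begin{prop}\label{rational}
Let $n_i\geq0$ and $b,M\geq1$ be integers such that the weights $n_i/b$ are admissible. Let $e\geq(M+1)b+10$ be an integer with $\eta e\in\mathbb{Z}$. Then a set consisting of $Mn_i$ general points of each $V_i$ lies on a balanced rational curve of degree $e$ with $a_1\geq\eta e$.
\end{prop}

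We begin with the effect of attaching a rational curve at one point. Degenerations of this kind appear in \cite{ran,aly}. We need a version in which the attached line may be special.

\begin{lem}\label{attach}
Let $C$ be nearly balanced of degree $e\geq3$. If $C$ is not balanced, let $S\subset N_C$ be the line subbundle of degree $2e$. Let $R$ be a balanced rational curve meeting $C$ in a single point $x$, with distinct tangent lines. Then every smooth curve close to $C\cup R$ is nearly balanced in each of the following cases.
\begin{enumerate}[\upshape(i)]
\item $C$ is balanced, or the direction of $R$ at $x$ does not lie in $S|_x$.
\item $R$ belongs to a family of lines $R_y\ni y$, for $y\in C$ near $x$, whose directions span $S$, and whose derivative at $y=x$ is a nowhere vanishing section of $N_R$.
\item $R$ is a general line through a general point of $C$.
\end{enumerate}
In case {\upshape(iii)} these curves are balanced.
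\end{lem}
\begin{proof}
Let $E$ be $N_{C\cup R}$ twisted down by $2e$ general points of $C$ and $2\deg R$ general points of $R$. By semicontinuity it suffices to bound $h^0(E)$. We have $E|_R\simeq\O_{\pp^1}\oplus\O_{\pp^1}(-1)$, and its section spans a line $W\subset E|_x$. Thus $H^0(E)$ is the space of sections of $E|_C$ with value in $W$. In case (i) we have $E|_C\simeq\O_{\pp^1}\oplus\O_{\pp^1}(-1)$, so $h^0(E)\leq1$.

In the other cases choose affine coordinates $(u,v,w)$ centered at $x$, such that $R$ is the $v$-axis and $C$ is given by $v=\phi(u)$, $w=\psi(u)$ with $\phi,\psi=O(u^2)$. The local equations $u(v-\phi(u))$ and $w-\psi(u)$ of $C\cup R$ give coordinates on $E|_x$. The section of $E|_R$ is a unit times $v^{-1}\partial_u$, so $W$ is spanned by $(1,0)$. A local section along $C$ of the form
\begin{equation}\label{local}
u^{-1}\partial_v+c_1\partial_u+c_2\partial_v+c\,\partial_w+O(u)
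\end{equation}
has value $(1,c)$.

In case (ii) we have $E|_C\simeq\O_{\pp^1}(1)\oplus\O_{\pp^1}(-2)$, and the first summand is a twist of $S(x)$. Write the direction of $R_y$ as $\partial_v+u(c_1\partial_u+c\,\partial_w)+O(u^2)$. The derivative of the family is $(1+c_1v)\partial_u+cv\,\partial_w$. It has no zero on the projective line $R$, so $c\neq0$. Hence the fiber of $S(x)$ is not $W$, and $h^0(E)=1$.

In case (iii) we are also in case (i), so $E|_C$ has one section up to scale. If $C$ is not balanced, this section has no pole, so its nonzero value is not in $W$. If $C$ is balanced, it has the form \eqref{local}. Replace $R$ by the line with direction $\partial_v+\lambda\partial_u$. This does not change $N_C[x]$. To restore the form \eqref{local} in the new coordinates, we add $\lambda u^{-1}$ times the tangent field $\partial_u+\phi'\partial_v+\psi'\partial_w$. This replaces $c$ by $c+\lambda\psi''(0)$. Now $\psi''(0)\neq0$, because $R$ is not in the osculating plane at the general point $x$. So $c\neq0$ for general $R$, and $h^0(E)=0$.
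\end{proof}

For an integer $m$, put $h_m(C)=\sum_i\max(m-a_i,0)$.

\begin{lem}\label{line}
Let $C$ be nearly balanced of degree $e\geq3$, with $(C,P)$ free. Then $P$ lies on a balanced curve $C'$ of degree $e+1$ with $(C',P)$ free and $h_m(C')\leq\max(h_m(C)-1,0)$.
\end{lem}
\begin{proof}
Attach a general line $R$ at a general point $x$, and apply Lemmas \ref{smooth} and \ref{attach}(iii). For $\Delta$ of degree $m-1$ on $C$ we have $h_m(C)=h^0(\Omega(1)|_C(\Delta))$. The sections of $\Omega(1)|_R\simeq\O_{\pp^1}^{\oplus2}\oplus\O_{\pp^1}(-1)$ map isomorphically to the covectors at $x$ annihilating $T_xR$. So extending a section over $R$ is one general linear condition at $x$. We conclude by semicontinuity.
\end{proof}

The next lemma explains why only lines and twisted cubics appear in the definition of admissibility.

\begin{lem}\label{forms}
Suppose that the $V_i$ are curves and the weights $w_i$ are admissible. Let $j\in\{1,2\}$, and let $\omega\in H^0(\Omega^j(s+j))$ have zero locus of dimension at most one. If $\omega$ vanishes to order $\mu_i$ along $V_i$, then
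\[\sum w_i\mu_i\leq s-j\eta.\]
\end{lem}
\begin{proof}
In homogeneous coordinates the coefficients of $\omega$ are polynomials of degree $s$, and $s\geq1$ because $H^0(\Omega^j(j))=0$. Adding general lines of weight zero, we may assume that $r\geq4$. Order the curves by decreasing $\mu_i$, and let $H$ be a general plane. List the points of $V_1\cap H$, then those of $V_2\cap H$, and so on, as $q_1,q_2,\dots$. For $q_k\in V_i$ put $m_k=\mu_i$ and $y_k=w_i/\deg V_i$. We must bound $\sum y_km_k$.

No line of $H$ lies in the zero locus of $\omega$. So the $m_k$ at collinear points sum to at most $s$. In particular $m_1+m_2\leq s$. We claim that also
\begin{equation}\label{four}
m_1+m_2+m_3+m_4\leq2s-j.
\end{equation}
The pullback $\omega_H\in H^0(\Omega_H^j(s+j))$ is nonzero, and vanishes to order at least $m_k$ at $q_k$. For $j=2$ it is a polynomial of degree $s-1$. In particular all $m_k$ vanish if $s<j$, and then the lemma is clear. So assume that $s\geq j$.

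If no three of $q_1,\dots,q_4$ are collinear, restrict $\omega_H$ to a general conic through them. There $\Omega_H^j(s+j)$ is a sum of copies of $\O_{\pp^1}(2s-j)$, which gives \eqref{four}. If all four are collinear, the sum is at most $s\leq 2s-j$. Otherwise three lie on a line $\ell$, and the remaining point $q\notin\ell$ has some multiplicity $m$. We are done unless $m>s-j$. In that case, if $j=1$, then $m=s$ and the other three multiplicities vanish. If $j=2$, then $m=s-1$ and $\omega_H$ defines a union of lines through $q$, so the other three sum to at most $s-1$. This proves \eqref{four}.

Every $y_k$ is at most $1-\eta$: this is assumed for lines, and for other curves $y_k\leq2/3$. Moreover
\begin{equation}\label{three}
y_1+y_2+y_3\leq2-\eta
\end{equation}
unless $V_1,V_2,V_3$ are pairwise skew lines. Indeed, if $q_3$ and $q_4$ lie on the same $V_i$, then $y_1+y_2+2y_3\leq2$, and \eqref{three} follows from $y_1+y_2\leq2-2\eta$. If they do not, the left side of \eqref{three} is the total weight of a curve of degree three. Apart from three skew lines, such a curve is a twisted cubic or is contained in the union of a plane and a line. In both cases admissibility gives \eqref{three}.

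When \eqref{three} holds, the partial sums of the $y_k$ are bounded by those of $(1-\eta,1-\eta,\eta,\eta,0,\dots)$. Since the $m_k$ are nonincreasing,
\[\sum y_km_k\leq(1-2\eta)(m_1+m_2)+\eta(m_1+m_2+m_3+m_4)\leq s-j\eta.\]
For three skew lines, the common transversals sweep out a quadric, so $m_1+m_2+m_3\leq s$. Comparing with $(1-\eta,1-\eta,2\eta,0,\dots)$ and using $2\eta\leq1-\eta$, we get $\sum y_km_k\leq(1-\eta)s\leq s-j\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rational}]
A curve as in the statement has $H^1(N_C(-P))=0$, so its existence is an open condition on the set $P$. It therefore suffices to find one such set. Replace each $V_i$ of dimension at least two by a general irreducible curve of large degree in it, nonplanar unless $V_i$ is a plane. Adding one more nonplanar curve of large degree, we may assume that $\sum n_i=2b$.

\smallskip
\emph{Step 1: absorbing the points.} Write down each index $i$ exactly $n_i$ times, in increasing order, and pair the $t$th entry with the $(t+b)$th. Since $n_i\leq b$ for a line, no line is paired with itself.

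Start with $P=\emptyset$ and a general rational curve $C$ of degree $b+3$, which is balanced by Theorem \ref{general}. We run through the $b$ pairs $M$ times. For a pair $(i,i')$ we attach a line $R$ joining general points $p\in V_i$ and $p'\in V_{i'}$, add $p$ and $p'$ to $P$, and smooth the union through $P$. We claim that this can be done keeping $C$ nearly balanced.

The number $2\deg C-\#P=2b+6$ is constant, so by induction both summands of $N_C(-P)$ have degree at least $6$. Thus any point $x\in C\smallsetminus P$ and the tangent direction there can be moved freely, and $(C,P+x)$ is free. Take $C$ general among its deformations through $P$. The lines joining $V_i$ to $V_{i'}$ form an irreducible family of dimension two. They have no common point, so a general one misses $P$. They sweep out either a plane or $\pp^3$.

Suppose that they sweep out a plane $\Pi$. During the $m$th run, $\Pi$ contains at most $mb$ points of $P$, while $\deg C\geq mb+3$. As $C$ is transverse to $\Pi$ at these points, it meets $\Pi$ at a point $x\notin P$. We may take $x$ general in $\Pi$, with $C$ transverse there. A general line $R\subset\Pi$ through $x$ then satisfies Lemma \ref{attach}(i).

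Suppose that they sweep out $\pp^3$. Take $x\in C$ general, and let $R=\overline{pp'}$ be a joining line through $x$. The nearby joining lines foliate a neighborhood of $x$, and so give a family $R_y$ for $y\in C$ near $x$. Moving $p$ along $V_i$ gives a section of $N_R\simeq\O_{\pp^1}(1)^{\oplus2}$ vanishing at $p'$, and moving $p'$ gives one vanishing at $p$. These two sections are independent at $x$. Since $T_xC$ is general, the derivative of $R_y$ is a combination of them with both coefficients nonzero, and so vanishes nowhere. If Lemma \ref{attach}(i) fails at the general point $x$, then the directions of the $R_y$ span $S$, and Lemma \ref{attach}(ii) applies.

In both cases $C\cap R=\{x\}$, because $(C,P+x)$ is free. Lemma \ref{smooth} applies with $C_1=R$, which proves the claim. We end with a nearly balanced curve $C'$ of degree $(M+1)b+3$ through $Mn_i$ points of each $V_i$.

\smallskip
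\emph{Step 2: the restricted tangent bundle.} Consider pairs $(C,P)$, where $C$ is nodal, $P$ consists of $Mn_i$ labelled smooth points of each $V_i$, these points are distinct smooth points of $C$, and $H^1(N_C(-P))=0$. The space of such pairs is smooth over $\prod V_i^{Mn_i}$. Fix a general $y\in C'$, and let $\mathcal H$ be the component containing the curves $C'\cup\overline{yz}$ for general $z\in\pp^3$. By Lemmas \ref{smooth} and \ref{attach}(iii), a general member $(C,P)$ of $\mathcal H$ is free, and $C$ is balanced of degree $e_0=(M+1)b+4$. We claim that
\begin{equation}\label{aone}
a_1\geq\eta e_0-1.
\end{equation}

Let $\mathcal C\to\mathcal H$ be the universal curve with its nodes removed. It is smooth and irreducible, and the evaluation map $\mathcal C\to\pp^3$ has the rational section $z\mapsto(C'\cup\overline{yz},z)$. It follows that the general fiber of this map is irreducible. Indeed, since $\mathcal C$ is normal, the map factors through the normalization of $\pp^3$ in the algebraic closure of $\cc(\pp^3)$ in $\cc(\mathcal C)$. This irreducible finite cover has a rational section, so it has degree one.

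We now argue as in the proof of the Grauert--M\"ulich theorem \cite[Chapter II, \S2]{oss}. The tangent space to $\mathcal H$ at a general point is $H^0(N')$, where $N'\subset N_C$ consists of the sections whose value at each marked point lies in the direction of the corresponding $V_i$. Since $N'\supset N_C(-P)$, its summands have nonnegative degree. Hence
\[K=\ker(T_{\mathcal C}|_C\to T|_C)\simeq\ker(H^0(N')\otimes\O_C\to N')\]
is a sum of copies of $\O_{\pp^1}(-1)$.

Suppose that $a_{j+1}-a_j\geq2$ for some $j\in\{1,2\}$. Let $G\subset\Omega(1)|_C$ be the sum of the first $j$ summands, and $Q$ the quotient. Over an open subset of $\mathcal H$, these subbundles lift the evaluation map to the Grassmann bundle of $\Omega(1)$. The differential of the lift sends $K$ to $G^\vee\otimes Q$, whose summands have degree at most $-2$. So it vanishes on $K$, and the lift is constant on the general fiber of $\mathcal C\to\pp^3$. Thus $G$ comes from a subbundle of $\Omega(1)$ on an open subset of $\pp^3$. Its determinant is spanned by a form $\omega\in H^0(\Omega^j(s+j))$, for some $s$, with zero locus of dimension at most one.

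Since $(C,P)$ is general and free, $\omega|_C$ vanishes only at $P$, and its order at a marked point of $V_i$ is its order $\mu_i$ along $V_i$. It is a section of $\det G\otimes\O_C(s)$. The weights $Mn_i/e_0$ are admissible, so Lemma \ref{forms} gives
\[a_1+\dots+a_j=se_0-\sum Mn_i\mu_i\geq j\eta e_0.\]
Taking the least $j$ with $a_{j+1}-a_j\geq2$ gives \eqref{aone}. If there is no such $j$, then $a_1\geq e_0/3-1$, and \eqref{aone} again holds.

\smallskip
\emph{Step 3: raising the degree.} If $a_3\leq\eta e$, then $h_{\eta e}(C)=3\eta e-e_0\leq e-e_0$. Otherwise \eqref{aone} gives
\[h_{\eta e}(C)\leq2\eta(e-e_0)+2\leq e-e_0,\]
since $e-e_0\geq6$. After $e-e_0$ applications of Lemma \ref{line} we have a balanced curve of degree $e$ through $P$ with $h_{\eta e}=0$, that is, with $a_1\geq\eta e$.
\end{proof}

\section{Curves of Positive Genus}\label{sec:genus}

A curve from Proposition \ref{rational} may have little freedom left once $P$ is fixed, so it can be attached to another curve at only a few points. This produces far too little genus. The key observation is that when two such curves are glued and the union is smoothed, all of their freedom is recovered. The gluing can therefore be repeated.

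\begin{defin}\label{type}
Let $C\subset\pp^3$ be a smooth connected curve and $P\subset C$ a finite set, with $2\deg C-\#P=2k>0$. We say that $(C,P)$ has \defi{type $(k,\tau)$} if, for general effective divisors $\Gamma$ and $\Delta$ of degrees $k$ and $\tau$,
\begin{enumerate}[(a)]
\item $N_C(-P-2\Gamma)$ is acyclic;
\item $(C,P+\Gamma)$ is free;
\item $H^1(T|_C(-\Delta))=0$.
\end{enumerate}
For such a pair we put $\gamma=g(C)+\tau-1$.
\end{defin}

By (a), the deformations of $C$ through $P$ pass through $k$ general points with general tangent directions. By (a) and semicontinuity, $N_C(-P-D)$ is acyclic for general $D$ of degree $2k$. The number $\gamma$ is the genus gained by attaching $C$ to another curve at $\tau$ points.

\begin{lem}\label{double}
Let $(C_1,P_1)$ and $(C_2,P_2)$ have type $(k,\tau)$, where $4\mid k$, $k\leq\tau$ and $P_1\cap P_2=\emptyset$. Then there is a pair $(C,P_1\cup P_2)$ of type $(2k,2\tau-k)$ whose degree and $\gamma$ are the sums of those of the two given pairs.
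\end{lem}
\begin{proof}
Let $\Gamma$ be a set of $k$ general points of $\pp^3$. Replace the $C_i$, independently, by general deformations through $P_i\cup\Gamma$. By (b) they meet only along $\Gamma$. On each curve, $\Gamma$ is a general divisor and the directions of the other curve are general. By Lemma \ref{smooth} the union $C$ can be smoothed through $P=P_1\cup P_2$. Its genus is $g(C_1)+g(C_2)+k-1$, which gives the stated value of $\gamma$. The three conditions are open, so we check them on the union. Put $E_i=N_{C_i}(-P_i)$.

For (a), take general divisors $\Gamma_1\subset C_1$ and $\Gamma_2\subset C_2$ of degrees $5k/4$ and $3k/4$. Then $E_1(-2\Gamma_1)$ has $h^0=0$ and $h^1=k$, while $E_2(-2\Gamma_2)$ has $h^0=k$ and $h^1=0$. By \eqref{mod}, both $E_1[\Gamma](-2\Gamma_1)$ and $E_2[\Gamma](-\Gamma-2\Gamma_2)$ are acyclic. By \eqref{res}, so is $N_C(-P-2\Gamma_1-2\Gamma_2)$.

For (b), take $\Gamma'$ general of degree $2k$ on $C_1$, so that $F=E_1(-\Gamma')$ is acyclic. Then $h^1(F(-x))=2$ for every $x\in C_1$. By \eqref{mod}, two general modifications kill this group for all but finitely many $x$, and two more kill it for the rest. Since $k\geq4$, we get $H^1(F[\Gamma](-x))=0$ for all $x\in C_1$. Also $H^1(E_2[\Gamma](-\Gamma-x))=0$ for all $x\in C_2$, by (b) for $C_2$. By \eqref{res}, the bundle $N_C(-P-\Gamma')$ is nonspecial and globally generated.

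For (c), place $\tau$ general points on $C_1$ and $\tau-k$ on $C_2$, and apply \eqref{res} to the resulting twist of $T|_C$.
\end{proof}

Let $C$ be a balanced rational curve of degree $e$ with $a_1\geq\eta e\in\mathbb Z$. Let $P\subset C$ satisfy $2e-\#P=2k$, where $k$ is a positive multiple of $4$. We call $(C,P)$ a \defi{seed} with invariants $(e,k,\eta)$. The splitting types show that it has type $(k,\tau)$ with $\tau=(1+\eta)e+1>k$, and then $\gamma=(1+\eta)e$.

Each application of Lemma \ref{double} lowers $\tau/k$ by $1/2$, and makes $\tau$ even and positive. So there is an $h\geq1$, depending only on $(e,k,\eta)$, with the following property. Any $2^h$ seeds with these invariants and disjoint point sets combine into a pair $(B,P)$ of some type $(k',\tau')$, where
\begin{equation}\label{block}
\deg B=2^he,\qquad \gamma=(1+\eta)\deg B,\qquad 0<\tau'\leq k',\qquad \tau'\text{ is even}.
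\end{equation}
We call any pair satisfying the last two conditions a \defi{block}.

\begin{prop}\label{assemble}
Let $(B_j,P_j)$ be blocks of types $(k_j,\tau_j)$, with the $P_j$ disjoint. Let $a\geq7$ and $\alpha\geq0$ satisfy $\rho(a,\alpha)\geq0$ and $a\geq3\tau_j$ for all $j$. Then $P=\bigcup P_j$ is interpolated by a curve of degree $a+\sum\deg B_j$ and genus $\alpha+\sum\gamma_j$.
\end{prop}
\begin{proof}
Let $A$ be a general Brill--Noether curve of degree $a$ and genus $\alpha$. Choose general sets $\Gamma_j\subset A$ of $\tau_j$ points. Since $2a-2\tau_j\geq\alpha$, a general line bundle of degree $2a$ on $A$ has the form $\O_A(2\Gamma_j+D)$ with $D$ effective. So Theorem \ref{general} gives $H^1(N_A(-2\Gamma_j))=0$. Thus, for each $j$, the points of $\Gamma_j$ and the tangent lines of $A$ there are general in $\pp^3$.

Replace the $B_j$, independently, by general deformations through $P_j\cup\Gamma_j$. Their tangent directions along $\Gamma_j$ are general. By freeness they are disjoint, and $B_j\cap A=\Gamma_j$. Let $C$ be the union of $A$ and the $B_j$, and put $\Gamma=\bigcup\Gamma_j$. We apply Lemma \ref{smooth} and \eqref{res} with $C_1=A$.

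First, $C$ can be smoothed through $P$. Next, $H^1(T|_A)=0$ by the Gieseker--Petri theorem, and $H^1(T|_{B_j}(-\Gamma_j))=0$ by (c). Hence $H^1(T|_C)=0$.

Finally, take general divisors $D_j\subset B_j$ of degree $2k_j-\tau_j/2$, and $D_A\subset A$ of degree $2a+\#\Gamma/2$. The bundle $N_{B_j}(-P_j-D_j)$ has $h^0=\tau_j$ and $h^1=0$. By Theorem \ref{general}, the bundle $N_A(-D_A)$ has $h^0=0$ and $h^1=\#\Gamma$. By \eqref{mod} and \eqref{res}, the bundle $N_C(-P-D_A-\sum D_j)$ is acyclic. So a general smoothing of $C$ through $P$ interpolates $P$.
\end{proof}

When the genus is small we combine seeds into a single rational curve instead.

\begin{lem}\label{tree}
Given a nonempty collection of seeds with disjoint point sets and total degree $e$, the union $P$ of these sets lies on a balanced rational curve of any degree greater than $e$. This curve interpolates $P$, and it is a block with $\tau=2$ and $\gamma=1$.
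\end{lem}
\begin{proof}
Attach the seeds one at a time, each at a general point and with a general tangent direction, and smooth after each step. Freeness prevents further intersections, and Lemmas \ref{smooth} and \ref{attach}(i) give a nearly balanced curve at each step. Then apply Lemma \ref{line} as often as required. The last assertion follows from the splitting types.
\end{proof}

\section{Arbitrary Sets of Points}\label{sec:arb}

We now prove Proposition \ref{mainprop}(a). The tool is the limit counting measure on an ultraproduct, which is familiar from model theory; see for example \cite{hrushovski}.

Suppose that the proposition fails for some $\epsilon$, which we may assume is less than $1$. Then there is a sequence of counterexamples $(d_\nu,g_\nu,P_\nu)$ with $d_\nu\to\infty$. After passing to a subsequence, we can find a rational $\eta\in[0,1/3]$ such that $g_\nu\leq(1+\eta)d_\nu$, and such that either $\eta=0$ or $g_\nu\geq(1+\eta-\epsilon/2)d_\nu$. Fix a rational $\delta\in(0,\epsilon/100]$ and put $\lambda=1-25\delta$. By (1)--(4), the number of points of $P_\nu$ in $\pp^3$, in a plane, on a line and on a twisted cubic is at most
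\begin{equation}\label{bounds}
2\lambda d_\nu,\qquad\lambda d_\nu,\qquad(1-\eta)\lambda d_\nu,\qquad(2-\eta)\lambda d_\nu,
\end{equation}
respectively. (For $\eta=0$ the last two bounds follow from the first two.)

Fix a nonprincipal ultrafilter on the indices. Say that a property holds for \defi{most} $\nu$ if it holds on a set in the ultrafilter. Let $\kk$ be the corresponding ultrapower of $\cc$. It is algebraically closed, of characteristic zero, and has the cardinality of $\cc$. So it is isomorphic to $\cc$, and Proposition \ref{rational} holds over $\kk$. Choosing representatives for the coefficients of its equations, we represent a constructible set $X$ over $\kk$ by constructible sets $X_\nu$ over $\cc$. By \L o\'s's theorem, an inclusion between such sets holds over $\kk$ if and only if it holds for most $\nu$.

For constructible $X\subset\pp^3_\kk$, let $\varphi(X)$ be the limit of $\#(P_\nu\cap X_\nu)/d_\nu$ along the ultrafilter. This function is finitely additive and vanishes on points. For an irreducible subvariety $V$, put
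\[w(V)=\inf\{\varphi(U): U\subset V\text{ dense and open}\}.\]

\begin{lem}\label{measure}
For every closed $X\subset\pp^3_\kk$ and every $\sigma>0$, there are finitely many distinct irreducible subvarieties $V_i\subset X$ with $\sum w(V_i)\geq\varphi(X)-\sigma$.
\end{lem}
\begin{proof}
We use Noetherian induction, the empty set being trivial. Choose a component $V$ of $X$ and a dense open $U\subset V$, disjoint from the other components, with $\varphi(U)\leq w(V)+\sigma/2$. Apply the inductive hypothesis to $X\smallsetminus U$ and $\sigma/2$, and add $V$ to the resulting list.
\end{proof}

\begin{lem}\label{cover}
For most $\nu$, the set $P_\nu$ is contained in the disjoint union of the point sets of blocks $B_1,\dots,B_m$ with the following properties. Each $B_j$ is built from seeds as in \eqref{block}, its degree and type are bounded independently of $\nu$, and
\[(1+\eta)\deg B_j\leq\gamma_j\leq\tfrac43\deg B_j,\qquad\sum\deg B_j\leq(1-\delta)d_\nu.\]
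\end{lem}
\begin{proof}
By Lemma \ref{measure} there are distinct irreducible $V_i\subset\pp^3_\kk$ and rational numbers $0<w_i<w(V_i)$ with $\sum w_i\geq\varphi(\pp^3)-2\delta$. The $V_i$ have positive dimension. Choose pairwise disjoint dense open sets $U_i\subset V_i$. Additivity gives $\sum_{V_i\subset X}w_i\leq\varphi(X)$ for every closed $X$. So by \eqref{bounds} the weights $w_i/\lambda$ are admissible. Write them as $n_i/b$.

Choose a large multiple $M$ of $8$, and a multiple $e$ of $4$, such that $\eta e\in\mathbb Z$ and
\[(M+1)b+10\leq e\leq(1+\delta)Mb.\]
Then $k=e-\frac12M\sum n_i$ is a positive multiple of $4$. By Proposition \ref{rational}, there is a dense open $W\subset\prod U_i^{Mn_i}$ of tuples of distinct points that form the point set of a seed with invariants $(e,k,\eta)$. This property of a tuple is constructible and defined over $\mathbb Q$. So it holds on all of $W_\nu$ for most $\nu$.

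Let $h$ be as in \eqref{block}, and let $t_\nu$ be the largest multiple of $2^h$ not exceeding $\lambda d_\nu/(Mb)$. Remove from $P_\nu$ tuples that lie in $W_\nu$, one after another, until $t_\nu$ have been removed or none is left. Let $P'_\nu$ be the set of remaining points.

We claim that for most $\nu$ we remove $t_\nu$ tuples. At most $t_\nu Mn_i\leq w_id_\nu$ points have been taken from $U_{i,\nu}$. Since $w_i<w(V_i)$, for every dense open $U\subset U_i$ the set $P'_\nu\cap U_\nu$ is nonempty for most $\nu$. Thus the ultraproduct $P'\subset\pp^3(\kk)$ of the $P'_\nu$ meets each $U_i$ in a Zariski dense subset. A product of Zariski dense subsets is dense, so some tuple of points of $P'$ lies in $W$. For most $\nu$, therefore, a further tuple is still available in $P'_\nu$. This proves the claim.

The removed tuples give blocks with $\gamma=(1+\eta)\deg$, of total degree $t_\nu e\leq\lambda(1+\delta)d_\nu$. They contain $\sum w_id_\nu-O(1)$ points. So for most $\nu$ we can enlarge $P'_\nu$, by adding new points, to a set of at most $3\delta d_\nu$ points whose size is divisible by $8$.

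A twisted cubic is balanced and has $a_1=a_2=a_3=1$. Three applications of Lemma \ref{line} give a balanced sextic with $a_1=2$. Pass a translate of this sextic through each remaining point, and mark three further general points on it. This gives seeds with invariants $(6,4,1/3)$. Lemma \ref{double} takes them through the types $(4,9)$, $(8,14)$, $(16,20)$, $(32,24)$, so they combine in groups of eight into blocks with $\gamma=\frac43\deg$. The total degree of all our blocks is at most
\[(1-25\delta)(1+\delta)d_\nu+18\delta d_\nu\leq(1-\delta)d_\nu.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}(a)]
Take a large $\nu$ for which Lemma \ref{cover} holds, and drop it from the notation. A curve that interpolates a set also interpolates its subsets. So it suffices to interpolate the union of the point sets of the blocks. Put $a=d-\sum\deg B_j$. Since $a\geq\delta d$, it is large compared with the invariants of every block. There are three cases.

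Suppose that $g\geq\sum\gamma_j$, and put $\alpha=g-\sum\gamma_j$. If $\eta=1/3$, then every $\gamma_j$ equals $\frac43\deg B_j$, so $\rho(a,\alpha)=\rho(d,g)\geq0$. If $\eta<1/3$, then $\alpha\leq(1+\eta)a$, so $\rho(a,\alpha)\geq0$ because $a$ is large. Proposition \ref{assemble} gives the required curve.

Suppose that $0<g<\sum\gamma_j$. Let $l\geq0$ be maximal with $\gamma_1+\dots+\gamma_l\leq g-1$, so that $l<m$. By Lemma \ref{tree}, the seeds of $B_{l+1},\dots,B_m$ give a single block of degree $1+\sum_{j>l}\deg B_j$ with $\gamma=1$. The number $\alpha=g-1-(\gamma_1+\dots+\gamma_l)$ is less than $\gamma_{l+1}$, so $\rho(a-1,\alpha)\geq0$. Apply Proposition \ref{assemble} to this block and $B_1,\dots,B_l$, with $a-1$ in place of $a$.

In the remaining case $g=0$ and $m\geq1$. Then Lemma \ref{tree}, applied to all the seeds, gives a rational curve of degree $d$ that interpolates $P$.

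In each case $(d,g,P)$ is not a counterexample. This contradiction proves Proposition \ref{mainprop}, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{12}

\bibitem{nasko}
A.~Atanasov.
\newblock Interpolation and vector bundles on curves.
\newblock arXiv:1404.4892.

\bibitem{aly}
A.~Atanasov, E.~Larson, and D.~Yang.
\newblock Interpolation for normal bundles of general curves.
\newblock {\em Mem. Amer. Math. Soc.}, 257(1234), 2019.

\bibitem{cl}
A.~Cela and C.~Lian.
\newblock Interpolation for rational curves with secants.
\newblock arXiv:2607.01432.

\bibitem{hh}
R.~Hartshorne and A.~Hirschowitz.
\newblock Smoothing algebraic space curves.
\newblock In {\em Algebraic geometry, Sitges (Barcelona), 1983}, volume 1124 of {\em Lecture Notes in Math.}, pages 98--131. Springer, 1985.

\bibitem{hrushovski}
E.~Hrushovski.
\newblock Stable group theory and approximate subgroups.
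\newblock {\em J. Amer. Math. Soc.}, 25:189--243, 2012.

\bibitem{larson}
E.~Larson.
\newblock The generality of a section of a curve.
\newblock arXiv:1605.06185.

\bibitem{lv}
E.~Larson and I.~Vogt.
\newblock Interpolation for Brill--Noether curves.
\newblock {\em Forum Math. Pi}, 11:e25, 2023.

\bibitem{oss}
C.~Okonek, M.~Schneider, and H.~Spindler.
\newblock {\em Vector bundles on complex projective spaces}.
\newblock Birkh\"auser, 1980.

\bibitem{perrin}
D.~Perrin.
\newblock Courbes passant par $m$ points g\'en\'eraux de $\pp^3$.
\newblock {\em M\'em. Soc. Math. France (N.S.)}, 28--29, 1987.

\bibitem{ran}
Z.~Ran.
\newblock Normal bundles of rational curves in projective spaces.
\newblock {\em Asian J. Math.}, 11(4):567--608, 2007.

\bibitem{sernesi}
E.~Sernesi.
\newblock On the existence of certain families of curves.
\newblock {\em Invent. Math.}, 75:25--57, 1984.

\bibitem{vogt}
I.~Vogt.
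\newblock Interpolation for Brill--Noether space curves.
\newblock arXiv:1611.00081.

\end{thebibliography}

\end{document}
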